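\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\newcommand{\lda}{\lambda}

\title{\textbf{Isolated boundary singularities of the critical semilinear equation without blow-up analysis}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Xiong's upper bound, lower bound and asymptotic symmetry for $-\Delta u=n(n-2)u^{\frac{n+2}{n-2}}$ near an isolated singular point of a $C^2$ Dirichlet boundary. No blow-up argument or classification theorem is used. For curved boundaries the symmetry formula is false as originally stated; we give counterexamples and prove a corrected formula.
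\end{abstract}

\section{Introduction}

Let $n\ge3$. The behavior of positive solutions of $-\Delta u=u^p$ near an interior singular point was determined for $1<p<\frac{n+2}{n-2}$ by Lions \cite{Lions}, Gidas--Spruck \cite{GS} and Aviles \cite{A}. The critical exponent $p=\frac{n+2}{n-2}$ was treated by Caffarelli--Gidas--Spruck \cite{CGS} and Korevaar--Mazzeo--Pacard--Schoen \cite{KMPS}.

For a singular point on a Dirichlet boundary, the subcritical theory is due to Bidaut-V\'eron--Vivier \cite{BVi} and Bidaut-V\'eron--Ponce--V\'eron \cite{BPV}. Singular solutions were constructed by del Pino--Musso--Pacard \cite{dMP} and Ao--Katayama--Wei \cite{AKW}. At the critical exponent, Xiong \cite{X} obtained local estimates, and Wang and Xiong later found log-periodic solutions in the half-space (see the account in \cite{AKW}). Our purpose is to simplify the proof of the main theorem of \cite{X}, of which we know no other proof.

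Fix $\psi\in C^2(\R^{n-1})$ with $\psi(0)=0$ and $\nabla\psi(0)=0$. For $x=(x',x_n)$ put
\[
\rho(x)=x_n-\psi(x'),\quad Q_R=B_R\cap\{\rho>0\},\quad \Gamma_R=B_R\cap\{\rho=0\},\quad d(x)=\operatorname{dist}(x,\Gamma_1),
\]
where $B_R=\{|x|<R\}$. Write $\bar g(x)$ for the average of a function $g$ over the sphere $S_x=\{(y',x_n):|y'|=|x'|\}$. The problem is
\begin{equation}\label{eq:main}
-\Delta u=n(n-2)u^{\frac{n+2}{n-2}}\quad\text{in }Q_1,\qquad u=0\quad\text{on }\Gamma_1\setminus\{0\}.
\end{equation}

\begin{thm}\label{thm:main}
Suppose that $u\in C^2(\bar Q_1\setminus\{0\})$ is nonnegative and solves \eqref{eq:main}. Put $\beta=1$ if $\psi$ vanishes near $0$, and $\beta=\frac12$ otherwise. Given $0<\gamma<1$, every $x\in Q_{1/2}$ with $d(x)\le\gamma|x|$ satisfies
\begin{equation}\label{eq:upper}
u(x)\le C\,d(x)|x|^{-\frac n2}
\end{equation}
and
\begin{equation}\label{eq:sym}
u(x)=\frac{\rho(x)}{\bar\rho(x)}\,\bar u(x)\big(1+O(|x|^\beta)\big)\qquad\text{if } x_n>\max_{|y'|=|x'|}\psi(y'),
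\end{equation}
with constants independent of $x$.

Suppose moreover that \eqref{eq:upper} holds for $\gamma=1$. Then so does \eqref{eq:sym}, and either the singularity is removable or
\begin{equation}\label{eq:lower}
u(x)\ge C^{-1}d(x)|x|^{-\frac n2}\qquad\text{in }Q_{1/2}.
\end{equation}
\end{thm}

Removable means that $u$ extends continuously to $0$. If $Q_1$ is disconnected, \eqref{eq:lower} refers to the components on which $u\not\equiv0$.

The bounds \eqref{eq:upper} and \eqref{eq:lower} are exactly those of \cite[Theorem 1.2]{X}. So is \eqref{eq:sym} when the boundary is flat, since then $\rho=\bar\rho$. For curved boundaries, \cite{X} asserts instead that, for some $\delta>0$,
\begin{equation}\label{eq:false}
u(x)=\bar u(x)\big(1+O(|x|)\big)\qquad\text{if }x_n>\delta^{-1}\max_{|y'|=|x'|}|\psi(y')|.
\end{equation}
\emph{This is the one assertion we do not prove, and it is false in general.} The factor $\rho/\bar\rho$ is needed even for quadratic $\psi$ (Example \ref{ex:1}). With or without that factor, the rate $O(|x|)$ can fail along a nontangential ray (Example \ref{ex:2}). We do not claim that the exponent $\frac12$ is optimal, and we do not decide whether $\beta=1$ is possible for smoother curved boundaries.

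In \cite{X}, the upper bound comes from a conformal change of domain, moving planes, and a blow-up argument that invokes the Liouville theorems of \cite{CGS} and Dancer \cite{D}. The lower bound uses a second blow-up, a B\^ocher theorem, the Pohozaev identity for dilations and a separate removability result. The symmetry uses a further argument by moving spheres.

Here a single monotonicity lemma, for spheres centered \emph{outside} the domain, gives both the upper bound and the symmetry. One barrier and the Pohozaev identity for \emph{vertical translations} give the lower bound and removability together. The boundary term of this identity has a sign on every graph, so curvature causes no error.

The ingredients have well-known sources. Moving spheres were developed by Li--Zhu \cite{LZhu} and Li--Zhang \cite{LZhang}, and were applied to asymptotic symmetry by Li \cite{Li}. The use of sets of small measure is from Berestycki--Nirenberg \cite{BN}. De Figueiredo--Lions--Nussbaum \cite{FLN} obtained bounds near a boundary from monotonicity in a cone of directions and a first eigenfunction. Esteban--Lions \cite{EL} used the translation identity to prove nonexistence. From \cite{X} we keep the verification of the outer boundary condition in Lemma \ref{lem:mono2}, and our barrier is a variant of the one used there for removability.

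Section \ref{sec:pre} contains normalizations and linear estimates. We prove \eqref{eq:upper} in Section \ref{sec:upper}, \eqref{eq:lower} in Section \ref{sec:lower} and \eqref{eq:sym} in Section \ref{sec:sym}. The counterexamples in Section \ref{sec:ex} are not used in the proof.

\section{Preliminaries}\label{sec:pre}

Throughout, $k=\frac{n-2}2$ and $f(s)=n(n-2)s^{\frac{n+2}{n-2}}=n(n-2)s^{1+2/k}$. Constants $C$ may depend on $n,\psi,u,\gamma$, but not on the point or the scale.

Away from the origin, $u$ is comparable to $\rho$ and to $d$ in $Q_{1/2}$, except on components of $Q_1$ where it vanishes identically. This follows from the strong maximum principle, the Hopf lemma and compactness. Hence it suffices to prove Theorem \ref{thm:main} for small $|x|$, and for $u$ positive near $0$. Replacing $u$ by $R^ku(R\,\cdot)$ with $R$ small, we assume in Sections \ref{sec:pre}--\ref{sec:sym} that
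\[
u>0\ \text{ in }Q_1,\qquad A:=\sup_{|x'|\le1}\|\nabla^2\psi(x')\|\le1,\qquad A=0\ \text{ if }\beta=1.
\]
In $Q_{1/2}$ we then have $\rho/2\le d\le\rho$ and $x_n\le d(x)+2|x|^2$. So we may replace $d$ by $\rho$ in the estimates. After increasing $\gamma<1$, we may also replace the condition $d(x)\le\gamma|x|$ by $x_n\le\gamma|x|$, with $\gamma\ge\frac12$.

We use two classical linear estimates. Let $D$ be a bounded domain, $T$ a relatively open $C^2$ portion of $\pa D$, and $K\subset D\cup T$ a compact set. Let $v\in C^2(D\cup T)$ vanish on $T$.
\begin{itemize}
\item[(H)] \emph{Harnack inequality up to the boundary} (\cite{CFMS,BCN}, with the Hopf lemma). If $v>0$ and $|\Delta v|\le Mv$ in $D$, then any two values of $v/\operatorname{dist}(\cdot,\pa D)$ on $K\cap D$ have ratio at most $C$.
\item[(L)] \emph{$L^p$ estimate} (\cite[Theorems 9.11 and 9.13]{GT}, with Morrey's inequality):
\[
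\|v\|_{W^{2,2n}(K)}+\|v\|_{C^{1,1/2}(K)}\le C\big(\|v\|_{L^\infty(D)}+\|\Delta v\|_{L^{2n}(D)}\big).
\]
\end{itemize}
These constants depend only on $n,M,D,T,K$, and are uniform under small $C^2$ perturbations of $T$.

Fix a unit vector $\theta_0$ with last coordinate $\frac12$. For small $r$ set
\[
m(r)=r^ku(r\theta_0),\qquad v_r(y)=\frac{r^ku(ry)}{m(r)},\qquad \psi_r(y')=\frac{\psi(ry')}r .
\]
Then
\begin{equation}\label{eq:scaled}
-\Delta v_r=m(r)^{2/k}f(v_r),\qquad v_r(\theta_0)=1,\qquad \|\psi_r\|_{C^2(\{|y'|\le4\})}\le CAr.
\end{equation}

\begin{lem}\label{lem:linear}
Let $\frac12\le\gamma<\gamma'<1$ or $\gamma=\gamma'=1$. Suppose that $u(x)\le C|x|^{-k}$ for all small $x\in Q_1$ with $x_n\le\gamma'|x|$. Then for small $r$ we have $m(r)\le C$ and
\begin{equation}\label{eq:linear}
C^{-1}\le\frac{v_r(y)}{y_n-\psi_r(y')}\le C,\qquad \|v_r\|_{W^{2,2n}}+\|v_r\|_{C^{1,1/2}}\le C
\end{equation}
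on the set $\Omega_r(\gamma)=\{\frac12\le|y|\le2,\ \psi_r(y')<y_n\le\gamma|y|\}$.
\end{lem}

\begin{proof}
Let $D$ be the interior of $\{\frac14\le|y|\le4,\ \psi_r(y')<y_n\le\gamma'|y|\}$, which is connected because $n\ge3$. The hypothesis gives $m(r)\le C$ and $|\Delta v_r|\le Cv_r$ in $D$. Apply (H), using $v_r(\theta_0)=1$, and then (L).
\end{proof}

\section{Monotonicity and the upper bound}\label{sec:upper}

Extend $u$ by zero to $B_1\setminus\{0\}$. For $0<\lda<|\xi|\le\frac14$, $|y|\le\frac12$ and $|y-\xi|\ge\lda$, write
\[
t=\frac{\lda^2}{|y-\xi|^2},\qquad y^\lda=\xi+t(y-\xi),\qquad u_\lda(y)=t^ku(y^\lda).
\]
The Kelvin transform $u_\lda$ solves $-\Delta u_\lda=f(u_\lda)$ where it is positive. Note that
\begin{equation}\label{eq:outer}
t\le16|\xi|^2\quad\text{and}\quad|y^\lda-\xi|\le4|\xi|^2\qquad\text{if }|y|=\tfrac12 .
\end{equation}

\begin{lem}\label{lem:mono}
Let $|\xi|\le\frac14$ and $\xi_n<-A|\xi|^2$. Assume that
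\begin{equation}\label{eq:hyp}
u_\lda<u\quad\text{on }Q_1\cap\pa B_{1/2}\qquad\text{for all }0<\lda<|\xi|.
\end{equation}
Then $s\mapsto s^ku(\xi+s\theta)$ is nondecreasing on $(0,|\xi|)$ for every unit vector $\theta$.
\end{lem}

\begin{proof}
We have $\rho(\xi)<-\frac A2|\xi|^2$ and $\|\nabla^2\rho\|\le A$. Hence, for $|y|\le\frac12$ and $|y-\xi|>\lda$,
\begin{equation}\label{eq:geom}
\begin{aligned}
\rho(y^\lda)&\le t\rho(y)+(1-t)\rho(\xi)+\tfrac A2t(1-t)|y-\xi|^2\\
&=t\rho(y)+(1-t)\big(\rho(\xi)+\tfrac A2\lda^2\big)<t\rho(y).
\end{aligned}
\end{equation}
Put $w_\lda=u-u_\lda$ and
\[
P_\lda=\{y\in B_{1/2}:|y-\xi|>\lda,\ \rho(y^\lda)>0\},\qquad N_\lda=\{y\in P_\lda:w_\lda(y)<0\}.
\]
By \eqref{eq:geom}, $\rho>0$ on $\bar P_\lda\setminus\pa B_\lda(\xi)$. In particular $0\notin\bar P_\lda$, and $-\Delta w_\lda=f(u)-f(u_\lda)$ in $P_\lda$. The function $w_\lda$ vanishes on $\pa B_\lda(\xi)$. It is positive on the rest of $\pa P_\lda$, because there either $u_\lda=0$ or \eqref{eq:hyp} applies.

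Let $I$ be the set of $\lda\in(0,|\xi|)$ with $N_\lda=\emptyset$. It is relatively closed, and it contains all small $\lda$, for which $P_\lda=\emptyset$. We show that it is open.

Let $\mu\in I$. Then $w_\mu$ is nonnegative and superharmonic in $P_\mu$, and each component of $P_\mu$ has a boundary point off $\pa B_\mu(\xi)$. So $w_\mu>0$ in $P_\mu$, and therefore in all of $Q_{1/2}\setminus\bar B_\mu(\xi)$. Since $N_\lda\subset Q_{1/2}\setminus \bar B_\lda(\xi)$, dominated convergence gives $|N_\lda|\to0$ as $\lda\to\mu$. For $\lda$ near $\mu$ we have $u<u_\lda\le\sup_{B_\lda(\xi)}u\le C_{\xi,\mu}$ in $N_\lda$, and $w_\lda=0$ on $\pa N_\lda$. The equation and the Poincar\'e inequality yield
\[
\int_{N_\lda}|\nabla w_\lda|^2\le C_{\xi,\mu}\int_{N_\lda}w_\lda^2\le C_{\xi,\mu}|N_\lda|^{2/n}\int_{N_\lda}|\nabla w_\lda|^2 .
\]
Thus $N_\lda=\emptyset$ for $\lda$ near $\mu$, and $I=(0,|\xi|)$.

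Given $0<s_1<s_2<|\xi|$, take $\lda=\sqrt{s_1s_2}$ and $y=\xi+s_2\theta$. The inequality $u_\lda(y)\le u(y)$ reads $s_1^ku(\xi+s_1\theta)\le s_2^ku(\xi+s_2\theta)$.
\end{proof}

\begin{prop}\label{prop:upper}
If $x\in Q_1$ and $|x|-x_n\ge504|x|^2$, then $u(x)\le C(n)(|x|-x_n)^{-k}$.
\end{prop}

\begin{proof}
Lemma \ref{lem:mono} applies to every $\xi\ne0$ with $\xi_n\le-7|\xi|^2$. Indeed $|\xi|\le\frac17$, and for $|y|=\frac12$ we get from \eqref{eq:outer} and $|\nabla\rho|\le\sqrt2$ that $\rho(y^\lda)\le\rho(\xi)+6|\xi|^2<0$. So $u_\lda(y)=0$, and \eqref{eq:hyp} holds trivially.

Write $x=r\theta$ with $r=|x|$, and set
\[
\nu=\frac{\theta-e_n}{|\theta-e_n|},\qquad \sigma=\frac{|\theta-e_n|}4,\qquad L=\frac{2r}\sigma .
\]
Then $\nu\cdot\theta=-\nu_n=2\sigma$ and $8\sigma^2r=|x|-x_n$, so that $63r\le\sigma^2\le\frac14$. Let $e$ be a unit vector with $|e-\nu|<\sigma$, and let $\xi=x+Le$. Then
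\[
\xi_n\le-r\le-7(3r/\sigma)^2\le-7|\xi|^2,\qquad |\xi|\ge\xi\cdot e>L+\sigma r .
\]
Lemma \ref{lem:mono}, in the direction $-e$, gives
\[
u(x-se)\ge\Big(\frac L{L+s}\Big)^ku(x)\ge2^{-k}u(x)\qquad\text{for }0\le s\le\sigma r.
\]
As $e$ and $s$ vary, the points $x-se$ cover the ball $B$ with center $x-\frac12\sigma r\nu$ and radius $\frac14\sigma^2r=\frac1{32}(|x|-x_n)$. Hence $\bar B\subset Q_1$, and $-\Delta u\ge\frac{n(n-2)}4u(x)^{2/k}\,u$ in $B$. Testing with the first Dirichlet eigenfunction of $B$, we obtain
\[
\tfrac{n(n-2)}4\,u(x)^{2/k}\le\lda_1(B)=C(n)(|x|-x_n)^{-2}.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:upper}
For every $\frac12\le\gamma<1$, the conclusions of Lemma \ref{lem:linear} hold, and $u(x)\le C\rho(x)|x|^{-n/2}$ for all small $x\in Q_1$ with $x_n\le\gamma|x|$.
\end{cor}

\begin{proof}
Proposition \ref{prop:upper} gives the hypothesis of Lemma \ref{lem:linear} for every $\gamma'<1$. With $r=|x|$, we get $u(x)=m(r)r^{-k}v_r(x/r)\le Cr^{-k-1}\rho(x)$.
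\end{proof}

\section{The lower bound and removability}\label{sec:lower}

In this section we assume \eqref{eq:upper} for $\gamma=1$. By Lemma \ref{lem:linear}, there is a small $r_0$ such that $m(r)\le C$ and
\begin{equation}\label{eq:harnack}
C^{-1}m(r)r^{-\frac n2}\le\frac{u}{\rho}\le Cm(r)r^{-\frac n2},\qquad|\nabla u|\le Cm(r)r^{-\frac n2}\qquad\text{in }Q_{2r}\setminus B_{r/2}
\end{equation}
for $r\le r_0$. Our first lemma limits how fast $m$ can decay toward the origin. The second forces a faster decay wherever $m$ is small.

\begin{lem}\label{lem:poho}
If $0<a<b\le r_0$, then $\dfrac{m(b)^2}b\le C\Big(\dfrac{m(a)^2}a+1\Big)$.
\end{lem}

\begin{proof}
Let $F(s)=\int_0^sf$. The vector field
\[
X=\pa_nu\,\nabla u-\big(\tfrac12|\nabla u|^2-F(u)\big)e_n
\]
has divergence $(\Delta u+f(u))\pa_nu=0$. On $\Gamma_1\setminus\{0\}$, the outer normal $\nu$ satisfies $X\cdot\nu=\frac12|\nabla u|^2\nu_n$ and $\nu_n\le-\frac12$. Integrating over $Q_{2r_0}\setminus B_a$ and using \eqref{eq:harnack}, we find
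\[
\frac14\int_{\Gamma_{2r_0}\setminus B_a}|\nabla u|^2\le\int_{Q_1\cap\pa B_a}|X|+\int_{Q_1\cap\pa B_{2r_0}}|X|\le C\frac{m(a)^2}a+C.
\]
On $\Gamma_{2b}\setminus B_b$, \eqref{eq:harnack} gives $\pa_nu\ge C^{-1}m(b)b^{-n/2}$. So the left side is at least $C^{-1}m(b)^2/b$.
\end{proof}

\begin{lem}\label{lem:barrier}
Let $\alpha=\frac{n-1}2$. After decreasing $r_0$, there is $\eta>0$ such that, if $m\le\eta$ on $[a,b]\subset(0,r_0]$, then
\[
m(r)\le C\big(m(b)(r/b)^\alpha+m(a)(a/r)^\alpha\big)\qquad\text{for }a\le r\le b.
\]
\end{lem}

\begin{proof}
Let $\varphi>0$ be the first Dirichlet eigenfunction of the cap $\{\theta\in\mathbb S^{n-1}:\theta_n>-2\va\}$, with eigenvalue $\Lambda$. The functions $h_\pm=|x|^{-k\pm\alpha}\varphi(x/|x|)$ satisfy
\[
-\Delta h_\pm=(\Lambda+k^2-\alpha^2)|x|^{-2}h_\pm .
\]
As $\va\to0$, we have $\Lambda\to n-1$, and the coefficient tends to $\frac{2n-1}4>1$. Fix $\va$ so that it is at least $1$. Decrease $r_0$ so that $x_n\ge-\va|x|$ in $Q_{2r_0}$; then $\varphi(x/|x|)\ge C^{-1}$ there. By \eqref{eq:harnack}, we can choose $\eta$ so that $f(u)<|x|^{-2}u$ wherever $m(|x|)\le\eta$.

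Put $h=m(b)b^{-\alpha}h_++m(a)a^\alpha h_-$. In $Q_b\setminus\bar B_a$ we have $-\Delta h/h>-\Delta u/u$, so $u/h$ has no interior maximum. It vanishes on $\Gamma_1$, and by \eqref{eq:harnack} it is at most $C$ for $|x|=a$ and $|x|=b$. Hence $u\le Ch$. Evaluate this at $r\theta_0$.
\end{proof}

\begin{prop}\label{prop:lower}
Either \eqref{eq:lower} holds, or $u(x)\le C|x|^{1/2}$ near $0$.
\end{prop}

\begin{proof}
If $\liminf_{r\to0}m(r)>0$, then \eqref{eq:harnack} gives \eqref{eq:lower}. Suppose that this lower limit is zero. We claim that $m\le\eta$ on some interval $(0,b]$.

If not, the continuity of $m$ provides $a_j<b_j\to0$ with
\[
m(a_j)\to0,\qquad m(b_j)=\eta,\qquad m\le\eta\ \text{ on }[a_j,b_j].
\]
Lemma \ref{lem:poho} gives $\eta^2\le Cm(a_j)^2b_j/a_j+Cb_j$, so $a_j/b_j\to0$. Fix $0<\tau<1$. For large $j$ we have $\tau b_j\in[a_j,b_j]$, and Lemmas \ref{lem:poho} and \ref{lem:barrier} give
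\[
\eta^2\le C\tau^{-1}m(\tau b_j)^2+Cb_j\le C\tau^{-1}\big(\eta\tau^\alpha+m(a_j)\big)^2+Cb_j\longrightarrow C\tau^{n-2}\eta^2 .
\]
This is impossible for small $\tau$, and the claim follows.

Now let $a\to0$ in Lemma \ref{lem:barrier}. We get $m(r)\le Cr^\alpha$, and so $u(x)\le C|x|^{\alpha-k}=C|x|^{1/2}$ by \eqref{eq:harnack}.
\end{proof}

\section{Asymptotic symmetry and proof of Theorem \ref{thm:main}}\label{sec:sym}

The upper bound lets us apply Lemma \ref{lem:mono} with centers closer to the boundary.

\begin{lem}\label{lem:mono2}
There is $0<\va\le\frac1{16}$ such that, if $|\xi|\le\va$ and $\xi_n<-A|\xi|^2$, then
\[
(x-\xi)\cdot\nabla u(x)+ku(x)\ge0\qquad\text{for }x\in Q_1\cap B_{|\xi|}(\xi).
\]
\end{lem}

\begin{proof}
This is the differential form of Lemma \ref{lem:mono}, so we need only check \eqref{eq:hyp}. Let $y\in Q_1\cap\pa B_{1/2}$. By \eqref{eq:outer}, $\frac12|\xi|\le|y^\lda|\le2|\xi|$ and $(y^\lda)_n\le4|\xi|^2\le\frac12|y^\lda|$. Corollary \ref{cor:upper}, \eqref{eq:geom} and \eqref{eq:outer} give
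\[
u_\lda(y)\le Ct^{k+1}|\xi|^{-\frac n2}\rho(y)\le C\va^{\frac n2}\rho(y).
\]
By the Hopf lemma, this is less than $u(y)$ if $\va$ is small.
\end{proof}

\begin{prop}\label{prop:sym}
Let $\frac12\le\gamma<1$, or let $\gamma=1$ if \eqref{eq:upper} holds for $\gamma=1$. For small $x,z\in Q_1$ with $z\in S_x$ and $x_n\le\gamma|x|$,
\begin{equation}\label{eq:ratio}
\frac{u(z)}{\rho(z)}=\frac{u(x)}{\rho(x)}\big(1+O(|x|^\beta)\big).
\end{equation}
\end{prop}

\begin{proof}
Choose $\gamma<\gamma_1<\gamma_2<1$, or $\gamma_1=\gamma_2=1$ if $\gamma=1$. Let $r=|x|$ and $v=v_r$. The estimates \eqref{eq:linear} hold on $\Omega_r(\gamma_2)$. We call a vector horizontal if it is orthogonal to $e_n$.

\emph{Step 1.} We show that, for $y\in\Omega_r(\gamma_2)$ and every horizontal unit vector $\tau\perp y$,
\begin{equation}\label{eq:angular}
|y'|\,|\pa_\tau v(y)|\le Cr^\beta .
\end{equation}
Let $L=\frac\va2r^{-\beta}$, let $e$ be a horizontal unit vector, and put $\xi=r(Le-e_n)$. For small $r$ and either value of $\beta$, we have $|\xi|\le\va$ and $Ar(L^2+1)<1$. The latter says that $\xi_n<-A|\xi|^2$. The point $ry$ lies in $B_{|\xi|}(\xi)$ exactly when $2Le\cdot y>|y|^2+2y_n$. Hence Lemma \ref{lem:mono2} gives
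\[
L\,\pa_ev(y)\le(y+e_n)\cdot\nabla v(y)+kv(y)\le C\qquad\text{if }Le\cdot y\ge5 .
\]
If $L|y'|<5$, then \eqref{eq:angular} follows from $|\nabla v|\le C$. Otherwise take
\[
s=\frac5{L|y'|},\qquad e=\sqrt{1-s^2}\,\tau+s\,\frac{(y',0)}{|y'|}.
\]
Then $Le\cdot y=5$ and $|e-\tau|\le2s$, so $|y'|\,\pa_\tau v\le|y'|(C/L+Cs)\le C/L$. The same holds for $-\tau$, which proves \eqref{eq:angular}.

\emph{Step 2.} To obtain a relative error up to the boundary, set
\[
V(y)=v(y',y_n+\psi_r(y'))\qquad\text{on }H=\{\tfrac23<|y|<\tfrac32,\ 0<y_n\le\gamma_1|y|\}.
\]
By the chain rule,
\begin{equation}\label{eq:flat}
\Delta V=\Delta v+2\nabla\psi_r\cdot\nabla_{y'}\pa_nv+|\nabla\psi_r|^2\pa_n^2v+\Delta\psi_r\,\pa_nv .
\end{equation}
Thus \eqref{eq:scaled} and \eqref{eq:linear} give $\|\Delta V+m(r)^{2/k}f(V)\|_{L^{2n}(H)}\le Cr$. They also show that \eqref{eq:angular} holds for $V$.

Let $R$ be a rotation fixing $e_n$, and let $W=V\circ R-V$. Integrating \eqref{eq:angular} along great circles of $S_y$ gives $|W|\le Cr^\beta$ in $H$. Consequently $\|\Delta W\|_{L^{2n}(H)}\le Cr^\beta$. Since $W=0$ for $y_n=0$, (L) bounds $|\nabla W|$ by $Cr^\beta$ near the flat boundary of $H'=H\cap\{\frac34\le|y|\le\frac43\}$. Hence $|W|\le Cr^\beta y_n$ in $H'$. In other words, $q=V/y_n$ satisfies
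\[
|q\circ R-q|\le Cr^\beta\qquad\text{in }H'.
\]
By \eqref{eq:linear}, $q\ge C^{-1}$ and $q$ is bounded in $C^{1/2}(H')$. Near $y_n=0$, the latter follows from $q(y)=\int_0^1\pa_nV(y',sy_n)\,ds$.

The points $\hat x=(x',\rho(x))/r$ and $\hat z=(z',\rho(z))/r$ lie in $H'$. Choose $R$ with $Rx=z$. Then $|R\hat x-\hat z|\le Ar$, so
\[
|q(\hat z)-q(\hat x)|\le C(Ar)^{1/2}+Cr^\beta\le Cr^\beta q(\hat x).
\]
This is \eqref{eq:ratio}, because $u(z)/\rho(z)=m(r)r^{-n/2}q(\hat z)$, and likewise for $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After the reductions of Section \ref{sec:pre}, Corollary \ref{cor:upper} is \eqref{eq:upper}. Multiplying \eqref{eq:ratio} by $\rho(z)$ and averaging over $z\in S_x$ gives \eqref{eq:sym}, in both parts of the theorem. Proposition \ref{prop:lower} gives the alternative between removability and \eqref{eq:lower}.
\end{proof}

\section{Two counterexamples}\label{sec:ex}

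In both examples $\psi$ is smooth away from $0$, and we use a bounded positive solution of \eqref{eq:main}, as \cite[Theorem 1.2]{X} allows. To obtain one, take $G=\{|x'|<2,\ 0<\rho<M\}$ with $M$ large. Let $h$ be harmonic in $G$ with boundary values $\rho$, and let $-\Delta\zeta=1$ in $G$ with zero boundary values. For small $\va$, the functions $\va h$ and $\va(h+\zeta)$ are a subsolution and a supersolution, so there is a solution $u$ between them. By elliptic regularity, $u\in C^{1,1/2}(\bar Q_1)\cap C^2(\bar Q_1\setminus\{0\})$. By the Hopf lemma, $\nabla u(0)=ce_n$ with $c>0$. In particular $u=(c+o(1))\rho$ at the origin.

\begin{ex}\label{ex:1}
Let $\psi=x_1^2-x_2^2$ and $K>\max\{1,1/\delta\}$. The points $x=se_1+Ks^2e_n$ satisfy the height condition in \eqref{eq:false}, and $d(x)/|x|\to0$ as $s\to0$. But
\[
\lim_{s\to0}\frac{u(x)}{\bar u(x)}=\lim_{s\to0}\frac{\rho(x)}{\bar\rho(x)}=1-\frac1K\ne1 .
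\]
So \eqref{eq:false} fails for every $\delta$. By \eqref{eq:sym}, it fails in this domain for every positive solution, singular or not.
\end{ex}

\begin{ex}\label{ex:2}
Let $\psi=x_1|x'|/\log(1/|x'|)$ near $0$. Then $|\nabla^j\psi|=o(|x'|^{2-j})$ for $j\le3$, so $\psi\in C^2$, and
\[
\Delta\psi=(n+o(1))\frac{x_1}{|x'|\log(1/|x'|)} .
\]
Schauder estimates on dyadic annuli, applied to $u-cx_n=O(|x|^{3/2})$, give $|\nabla^2u|\le C|x|^{-1/2}$. As in \eqref{eq:flat}, the function $U(x)=u(x',x_n+\psi(x'))$ therefore satisfies $\Delta U=c\Delta\psi+O(|x|^{1/2})$.

Let $x^*=(-x_1,x_2,\dots,x_n)$, and extend $W(x)=U(x)-U(x^*)$ oddly in $x_n$ to a small ball $B_R$. Then
\[
g:=\Delta W=2c\operatorname{sgn}(x_n)\Delta\psi+O(|x|^{1/2})
\]
is bounded, and odd in both $x_1$ and $x_n$. So $W$ is the Newtonian potential of $g$ plus a harmonic function with the same parities, which is $O(|x|^2)$. In the potential, the region $|y|<2|x|$ contributes $O(|x|^2)$. On the remaining region, expand the kernel to second order in $x$, with remainder $O(|x|^3|y|^{-n-1})$. By parity only the $x_1x_n$ term survives integration, and
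\[
W(x)=-c_nx_1x_n\int_{2|x|<|y|<R}\frac{y_1y_n}{|y|^{n+2}}\,g(y)\,dy+O(|x|^2),\qquad c_n>0 .
\]
The integral tends to $+\infty$ as $x\to0$, by the formula for $\Delta\psi$ and the divergence of $\int_0\frac{ds}{s\log(1/s)}$.

On the ray $x=s(e_1+e_n)$ we have $d(x)/|x|\to1/\sqrt2$ and $u(x)-u(x^*)=W(x)+O(s^2)$. Hence $|u(x)-u(x^*)|/s^2\to\infty$. On the other hand, $x^*\in S_x$, and at both points $u=O(s)$ and $\rho/\bar\rho=1+O(s)$. So either \eqref{eq:false}, or \eqref{eq:sym} with $\beta=1$, would give $u(x)-u(x^*)=O(s^2)$. Both are therefore false for this boundary.
\end{ex}

\end{document}
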